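\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{TheoremA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Fractional integrals in the Schr\"odinger setting]
{A Short Proof of the Quantitative Estimate for Fractional Integrals in the Schr\"odinger Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ on $\R^n$, where $V\ge0$ satisfies a reverse H\"older inequality of order at least $n/2$. Li, Rahm and Wick proved that the norm of $L^{-\alpha/2}:L^p(w^p)\to L^q(w^q)$ is controlled by the power $(1-\frac\alpha n)\max\{1,\frac{p'}q\}$ of an $A_{p,q}$ characteristic adapted to $L$. We give a short proof for all admissible exponents. The main step is one application of H\"older's inequality, which bounds a dyadic fractional integral pointwise by a power of an ordinary sparse operator. The only estimates we quote are the heat kernel bound for $L$ and Doob's inequality. In particular, the sharp bound for the classical fractional integral is a consequence of the argument and is not assumed.
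\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Quantitative weighted theory asks how the norm of an operator grows with the Muckenhoupt characteristic of the weight. Buckley \cite{Buc} answered this for the maximal function, and Hyt\"onen \cite{Hyt} for Calder\'on--Zygmund operators. For the fractional integral $I_\alpha f(x)=\int_{\R^n}|x-y|^{\alpha-n}f(y)\,dy$, the relevant weights were identified by Muckenhoupt and Wheeden \cite{MW}. Throughout the paper,
\begin{equation}\label{E:exp}
0\le\alpha<n,\qquad 1<p<\frac n\alpha,\qquad \frac1q=\frac1p-\frac\alpha n .
\end{equation}
For a weight $w$ and a cube $Q$, put
\[
A(Q):=\Big(\frac1{|Q|}\int_Qw^q\Big)\Big(\frac1{|Q|}\int_Qw^{-p'}\Big)^{q/p'},
\qquad [w]_{A_{p,q}}:=\sup_QA(Q).
\]
The optimal dependence on this quantity is due to Lacey, Moen, P\'erez and Torres.

\begin{TheoremA}[\cite{LMPT}]
If \eqref{E:exp} holds and $\alpha>0$, then
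\[
\norm{I_\alpha:L^p(w^p)\to L^q(w^q)}\lesssim[w]_{A_{p,q}}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}.
\]
\end{TheoremA}

Now let $L=-\Delta+V$ on $\R^n$, $n\ge3$, where $V\ge0$ lies in the reverse H\"older class $RH_s$ for some $s\ge n/2$. The kernel of $L^{-\alpha/2}$ decays rapidly beyond the critical radius $\rho$ of $V$ (see Section~\ref{s:prelim}). This allows larger classes of weights, studied by Bongioanni, Harboure and Salinas \cite{BHS} and by Tang \cite{Tang}. For $\theta\ge0$ and a cube $Q$ with center $c_Q$ and side length $\ell(Q)$, set
\[
\psi_\theta(Q):=\Big(1+\frac{\ell(Q)}{\rho(c_Q)}\Big)^\theta,
\qquad
[w]_{A^{\alpha,\theta}_{p,q}}:=\sup_Q\frac{A(Q)}{\psi_\theta(Q)^{1+q/p'}},
\]
and write $w\in A^{\alpha,\theta}_{p,q}$ when the supremum is finite. Our purpose is to give a simple proof of the following theorem of Li, Rahm and Wick.

\begin{theorem}[\cite{LRW}]\label{T:main}
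Assume \eqref{E:exp} and let $\theta\ge0$. For every $w\in A^{\alpha,\theta}_{p,q}$,
\[
\norm{L^{-\alpha/2}:L^p(w^p)\to L^q(w^q)}
\le C\,[w]_{A^{\alpha,\theta}_{p,q}}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}.
\]
For the given operator $L$, the constant $C$ depends only on $n,p,\alpha$ and $\theta$.
\end{theorem}

In \cite{LRW} the parameter of the class is written as $\theta/(3K)$, with $K>0$ determined by the exponents. Since $\theta$ is arbitrary, the two statements are the same.

The proof in \cite{LRW} introduces a modified critical function and passes to dyadic operators. These are bounded by combining an endpoint weak-type inequality, sharp off-diagonal extrapolation, and Sawyer's two-weight testing theorems. Wen \cite{Wen} gave a second proof. It covers $\R^n$ by critical balls, extends the weight from each ball to a global Muckenhoupt weight, and then applies Theorem~A and the maximal function estimate of \cite{LRW}. It therefore inherits the difficulty of Theorem~A, whose proof in \cite{LMPT} also rests on extrapolation and testing.

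There are other approaches to Theorem~A. Moen \cite{Moen} found a direct proof under the restriction
\begin{equation}\label{E:moen}
\min\{p'/q,\;q/p'\}\le1-\alpha/n,
\end{equation}
and left open whether his method reaches the remaining exponents. The elementary proof of Cruz-Uribe \cite{CU} covers all exponents but gives a larger power of the characteristic. Recently Yang, Yuan and Zhang \cite{YYZ} obtained the sharp power even for matrix weights, using a packing principle for chains of cubes, the sharp reverse H\"older inequality and an off-diagonal Carleson embedding.

Our proof needs no off-diagonal weighted theory. With $\beta=1-\alpha/n$, for any finite family $\Ss$ of dyadic cubes we have
\begin{equation}\label{E:idea}
\sum_{P\in\Ss:\ x,y\in P}|P|^{-\beta}\ \lesssim\
\Big(\sum_{P\in\Ss:\ x,y\in P}|P|^{-1}\Big)^{\beta},
\end{equation}
because both sums are governed by the smallest cube. The left side is the kernel of a dyadic fractional integral. The sum on the right is the kernel of a sum of ordinary averages. H\"older's inequality then reduces the problem, with no loss in the power of the weight, to the $A_r$ bound for sparse operators, which takes a few lines to prove.

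To our knowledge this reduction is new, but its ingredients are not. The factorization of $f$ that we use is that of Gorosito, Pradolini and Salinas \cite{GPS} for the fractional \emph{maximal} function (see also \cite{Wen}), and is in the spirit of Hedberg \cite{Hed}. The passage to sparse families goes back to \cite{SW,Per}. The proof of the $A_r$ bound is Moen's \cite{Moen}, following \cite{CMP} for $r=2$. As in \cite{LRW}, we split $L^{-\alpha/2}$ into a geometric series of dyadic operators. We sort the cubes by $A(Q)$, however, and so never have to compare the values of $\rho$ at two points.

Section~\ref{s:prelim} contains notation and standard facts. Theorem~\ref{T:main} is proved in Section~\ref{s:fio}. Section~\ref{s:con}, which is not needed for the proof, records some by-products, including the fractional maximal estimate of \cite{LRW}.

\section{Preliminaries}\label{s:prelim}

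Cubes have sides parallel to the axes, and weights are positive and finite almost everywhere. We write $\avg{f}_Q=|Q|^{-1}\int_Qf$ and, for a weight $\mu$, $\avg{f}^\mu_Q=\mu(Q)^{-1}\int_Qf\mu$. Implied constants never depend on $w$ or $f$. We abbreviate $[w]:=[w]_{A^{\alpha,\theta}_{p,q}}$ and
\[
\beta:=1-\frac\alpha n,\quad r:=\beta q=1+\frac q{p'},\quad
\kappa:=\beta\max\Big\{1,\frac{p'}q\Big\},\quad u:=w^q,\quad\sigma:=w^{-p'}.
\]
Then $\sigma=u^{1-r'}$ and $A(Q)=\avg{u}_Q\avg{\sigma}_Q^{r-1}$. Both $u$ and $\sigma$ are assumed locally integrable, as they are when $[w]<\infty$.

\subsection{The critical function and the heat kernel}
The condition $V\in RH_s$ means that $\avg{V^s}_Q^{1/s}\le C\avg{V}_Q$ for all cubes $Q$. Shen's critical radius \cite{Shen} is
\[
\rho(x):=\sup\Big\{R>0:\ R^{2-n}\int_{B(x,R)}V\le1\Big\}\in(0,\infty].
\]
The potential enters the proof only through the following standard estimate.

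\begin{proposition}[\cite{Kur,DZ}]\label{P:heat}
For every $N>0$ there are $C_N,c>0$ such that the kernel $H_t$ of $e^{-tL}$ satisfies
\[
0\le H_t(x,y)\le C_N\,t^{-n/2}e^{-|x-y|^2/(ct)}\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-N}
\]
for all $t>0$ and $x,y\in\R^n$.
\end{proposition}

For $0<\alpha<n$, $L^{-\alpha/2}$ is the integral operator with kernel
\[
G(x,y):=\frac1{\Gamma(\alpha/2)}\int_0^\infty H_t(x,y)\,t^{\alpha/2}\,\frac{dt}t\ \ge0.
\]
Let $d=|x-y|>0$. Since $1+d/\rho(x)\le(1+d/\sqrt t)(1+\sqrt t/\rho(x))$, Proposition~\ref{P:heat} gives, for every $N>0$,
\begin{equation}\label{E:kernel}
\Big(1+\frac d{\rho(x)}\Big)^NG(x,y)
\lesssim\int_0^\infty t^{\frac{\alpha-n}2}\Big(1+\frac d{\sqrt t}\Big)^Ne^{-d^2/(ct)}\,\frac{dt}t
= C\,d^{\alpha-n}.
\end{equation}
The last step is scaling in $t$, and the integral converges because $\alpha<n$.

\subsection{Dyadic lattices}
We use the $2^n$ shifted lattices
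\[
\D^\tau:=\big\{2^k\big([0,1)^n+z+(-1)^k\tau\big):\ k\in\mathbb Z,\ z\in\mathbb Z^n\big\},
\qquad\tau\in\{0,\tfrac13\}^n .
\]
Two cubes of the same lattice $\D$ are nested or disjoint. For a locally integrable weight $\mu$, the maximal function $M_\mu g:=\sup_{P\in\D}\avg{|g|}_P^\mu\one_P$ satisfies Doob's inequality
\begin{equation}\label{E:doob}
\norm{M_\mu g}_{L^t(\mu)}\le t'\norm{g}_{L^t(\mu)},\qquad1<t<\infty .
\end{equation}
The next lemma is the familiar one-third trick, with the value of $A$ recorded.

\begin{lemma}\label{L:third}
Every cube $Q$ is contained in a cube $P\in\bigcup_\tau\D^\tau$ such that
\[
\ell(P)\le6\ell(Q)\qquad\text{and}\qquad A(P)\le C_0[w]\,\psi_\theta(Q)^r,
\]
where $C_0=11^{(n+\theta)r}$.
\end{lemma}

\begin{proof}
Choose $k$ with $3\ell(Q)<2^k\le6\ell(Q)$. In each coordinate, the endpoints of the shifted and unshifted intervals of length $2^k$ are at least $2^k/3>\ell(Q)$ apart. So one of these intervals contains the corresponding side of $Q$, and we let $P$ be the product of the intervals so chosen. Then $Q\subset P\subset11Q$. Since $11Q$ and $Q$ have the same center,
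\[
A(P)\le11^{nr}A(11Q)\le11^{nr}[w]\,\psi_\theta(11Q)^r\le C_0[w]\,\psi_\theta(Q)^r.\qedhere
\]
\end{proof}

\section{Fractional Integral Operator}\label{s:fio}

For a family $\Q$ of cubes from one dyadic lattice, define
\[
I_\alpha^\Q f:=\sum_{P\in\Q}\ell(P)^\alpha\avg{f}_P\one_P,
\qquad T^\Q f:=\sum_{P\in\Q}\avg{f}_P\one_P .
\]
The kernel of $I^\Q_\alpha$ is $\sum_{P\in\Q}|P|^{-\beta}\one_P(x)\one_P(y)$. We first derive Theorem~\ref{T:main} from the following dyadic estimate. This is the estimate for which \cite{LRW} uses extrapolation and testing, and we prove it directly in Sections~\ref{s:point} and~\ref{s:diag}.

\begin{theorem}\label{T:dyadic}
Assume \eqref{E:exp} with $\alpha>0$. If $A(P)\le\Lambda$ for all $P\in\Q$, then
\[
\norm{I_\alpha^\Q:L^p(w^p)\to L^q(w^q)}\le C(n,p,\alpha)\,\Lambda^\kappa .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\alpha=0$, the operator is the identity and $p=q$, so we only need $[w]\ge1$. This holds because $A(Q)\ge1$ by H\"older's inequality, while $\psi_\theta(Q)\to1$ as $Q$ shrinks to its center.

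Let $\alpha>0$. Put $N:=\theta r\kappa+1$ and
\[
\Q_j^\tau:=\{P\in\D^\tau:\ A(P)\le C_02^{j\theta r}[w]\},\qquad j\ge1 .
\]
Given $x\ne y$, let $Q$ be the closed cube with center $x$ and side length $2|x-y|$. Choose $j\ge1$ with $2^{j-1}\le\psi_1(Q)<2^j$. The cube $P$ of Lemma~\ref{L:third} contains $x$ and $y$, belongs to $\Q_j^\tau$ for some $\tau$, and has $\ell(P)\le12|x-y|$. As $1+|x-y|/\rho(x)\ge2^{j-2}$, \eqref{E:kernel} gives $G(x,y)\lesssim2^{-jN}|P|^{-\beta}$. Consequently
\[
\int_{\R^n}G(x,y)|f(y)|\,dy\lesssim\sum_\tau\sum_{j\ge1}2^{-jN}I_\alpha^{\Q_j^\tau}|f|(x).
\]
By Theorem~\ref{T:dyadic},
\[
\norm{L^{-\alpha/2}:L^p(w^p)\to L^q(w^q)}
\lesssim\sum_{j\ge1}2^{-jN}\big(2^{j\theta r}[w]\big)^\kappa=[w]^\kappa.\qedhere
\]
\end{proof}

\subsection{A Pointwise Inequality}\label{s:point}
Let $f\ge0$ with $\norm{f}_{L^p(w^p)}=1$. By H\"older's inequality $f$ is locally integrable, since $\sigma$ is. Put $F:=(fw)^p$ and $h:=(F/u)^{1/r}$. Then $h^\beta=(fw)^{p/q}/w$ and $F^{1-\beta}=(fw)^{1-p/q}$, so
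\begin{equation}\label{E:factor}
f=h^\beta F^{1-\beta},\qquad\int_{\R^n}F=\int_{\R^n}h^ru=1 .
\end{equation}
A family $\Ss$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_P\subset P$, $P\in\Ss$, with $|P|\le2|E_P|$.

\begin{lemma}\label{L:point}
Let $0<\alpha<n$, let $\Q$ be a finite subset of a dyadic lattice, and let $f,h$ be as above. There is a sparse family $\Ss\subset\Q$ such that
\[
I_\alpha^\Q f(x)\le C(n,\alpha)\,\big(T^\Ss h(x)\big)^\beta\qquad\text{for all }x\in\R^n .
\]
\end{lemma}

\begin{proof}
The \emph{children} of $P\in\Q$ are the maximal cubes $Q\in\Q$ with $Q\subset P$ and $\avg{f}_Q>2\avg{f}_P$. They are disjoint, so their total measure is at most $|P|/2$. Let $\Ss$ consist of the maximal cubes of $\Q$, their children, the children of those, and so on. Removing from each $P\in\Ss$ its children leaves pairwise disjoint sets $E_P$, so $\Ss$ is sparse.

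If $P$ is the smallest cube of $\Ss$ containing a given $Q\in\Q$, then $Q$ lies in no child of $P$, and hence $\avg{f}_Q\le2\avg{f}_P$. Therefore
\[
I_\alpha^\Q f\le2\sum_{P\in\Ss}\avg{f}_P\sum_{Q\in\Q,\ Q\subset P}\ell(Q)^\alpha\one_Q
\le\frac2{1-2^{-\alpha}}\,I_\alpha^\Ss f .
\]

Let $k(x,y):=\sum_{P\in\Ss}|P|^{-1}\one_P(x)\one_P(y)$ be the kernel of $T^\Ss$. The cubes of $\Ss$ containing both $x$ and $y$ are nested. If there are any, and $R$ is the smallest, then
\[
\sum_{P\in\Ss}|P|^{-\beta}\one_P(x)\one_P(y)
\le|R|^{-\beta}\sum_{i\ge0}2^{-in\beta}
\le\frac{k(x,y)^\beta}{1-2^{\alpha-n}} .
\]
This proves \eqref{E:idea}. Now \eqref{E:factor} and H\"older's inequality give
\[
I_\alpha^\Ss f(x)\lesssim\int_{\R^n}\big(k(x,y)h(y)\big)^\beta F(y)^{1-\beta}\,dy
\le\Big(\int_{\R^n}k(x,y)h(y)\,dy\Big)^\beta,
\]
and the right side is $(T^\Ss h(x))^\beta$.
\end{proof}

\subsection{The Diagonal Estimate}\label{s:diag}
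The next lemma is due to Moen \cite[Theorem~3.1]{Moen}. We include the proof, in a symmetric form, to show that only the cubes of $\Ss$ matter.

\begin{lemma}\label{L:diag}
Let $\Ss$ be a sparse subset of a dyadic lattice, with $A(P)\le\Lambda$ for all $P\in\Ss$. Then for all $h\ge0$,
\[
\norm{T^\Ss h}_{L^r(u)}\le C(r)\,\Lambda^{\max\{1,\,r'/r\}}\norm{h}_{L^r(u)} .
\]
\end{lemma}

\begin{proof}
Put $B:=\Lambda^{1/r}$ and $m:=\max\{r,r'\}$, and let $P\in\Ss$. Since $u^{1/r}\sigma^{1/r'}=1$, the hypotheses and H\"older's inequality give
\[
u(P)^{1/r}\sigma(P)^{1/r'}\le B|P|\le2B|E_P|\le2B\,u(E_P)^{1/r}\sigma(E_P)^{1/r'} .
\]
Thus $a:=u(P)/u(E_P)$ and $b:=\sigma(P)/\sigma(E_P)$ satisfy $a^{1/r}b^{1/r'}\le2B$. As $a,b\ge1$ and $m-1=\max\{r/r',r'/r\}$, we get $a^{1/r'}b^{1/r}\le(a^{1/r}b^{1/r'})^{m-1}\le(2B)^{m-1}$. Hence
\[
\frac{\sigma(P)u(P)}{|P|}\le B\,\sigma(P)^{1/r}u(P)^{1/r'}
\le(2B)^m\sigma(E_P)^{1/r}u(E_P)^{1/r'} .
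\]
Let $g\ge0$. By H\"older's inequality, the disjointness of the sets $E_P$, and \eqref{E:doob},
\begin{align*}
\int_{\R^n}(T^\Ss h)\,g\,u
&=\sum_{P\in\Ss}\frac{\sigma(P)u(P)}{|P|}\,\avg{h/\sigma}_P^\sigma\,\avg{g}_P^u\\
&\le(2B)^m\Big(\sum_{P\in\Ss}\big(\avg{h/\sigma}_P^\sigma\big)^r\sigma(E_P)\Big)^{1/r}
\Big(\sum_{P\in\Ss}\big(\avg{g}_P^u\big)^{r'}u(E_P)\Big)^{1/r'}\\
&\le(2B)^m\norm{M_\sigma(h/\sigma)}_{L^r(\sigma)}\norm{M_ug}_{L^{r'}(u)}\\
&\le rr'(2B)^m\norm{h}_{L^r(u)}\norm{g}_{L^{r'}(u)} .
\end{align*}
The last line uses $\sigma^{1-r}=u$. The lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dyadic}]
We may assume that $f\ge0$, that $\norm{f}_{L^p(w^p)}=1$ and, by monotone convergence, that $\Q$ is finite. Since $\beta q=r$ and $r'/r=p'/q$, Lemmas~\ref{L:point} and~\ref{L:diag} together with \eqref{E:factor} give
\[
\norm{I_\alpha^\Q f}_{L^q(u)}\lesssim\norm{T^\Ss h}_{L^r(u)}^\beta
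\lesssim\Lambda^{\beta\max\{1,\,p'/q\}}=\Lambda^\kappa.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Conclusion}\label{s:con}

For $\alpha>0$, the only property of $L$ that we used is the kernel bound \eqref{E:kernel}, and any one exponent $N>\theta r\kappa$ would do. Theorem~\ref{T:main} therefore holds for every integral operator whose kernel obeys that bound in absolute value, in any dimension and with an arbitrary function $\rho:\R^n\to(0,\infty]$. The choice $\rho\equiv\infty$ gives Theorem~A. Thus Moen's method, preceded by Lemma~\ref{L:point}, does not need the restriction \eqref{E:moen}.

The same tools apply to the fractional maximal function
\[
M^{\eta,\alpha}f(x):=\sup_{Q\ni x}\big(\psi_\eta(Q)|Q|\big)^{-\beta}\int_Q|f| .
\]
The following bound is stated in \cite{LRW} with the larger characteristic $[w]_{A_{p,q}^{\alpha,\theta/3}}$. The proof combines Lemma~\ref{L:third} with the inequality of \cite{GPS,Wen} and Lerner's proof \cite{Ler} of Buckley's theorem.

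\begin{proposition}
Assume \eqref{E:exp}, let $\theta\ge0$ and put $\eta:=(1+p'/q)\theta$. Then
\[
\norm{M^{\eta,\alpha}:L^p(w^p)\to L^q(w^q)}\lesssim[w]_{A^{\alpha,\theta}_{p,q}}^{(1-\frac\alpha n)\frac{p'}q}.
\]
\end{proposition}

\begin{proof}
Let $f,h$ be as in \eqref{E:factor}. H\"older's inequality gives $M^{\eta,\alpha}f\le(M^{\eta,0}h)^\beta$. Given $x\in Q$, take $P$ from Lemma~\ref{L:third}. Form $M_u$ and $M_\sigma$ in the lattice of $P$, and set $\Phi:=M_\sigma(h/\sigma)^{r-1}/u$. Since $\psi_\theta(Q)^r=\psi_\eta(Q)^{r-1}$,
\[
\avg{h}_Q^{r-1}\lesssim\avg{h}_P^{r-1}
=\frac{A(P)}{\avg{u}_P}\big(\avg{h/\sigma}_P^\sigma\big)^{r-1}
\le A(P)\avg{\Phi}_P^u
\lesssim[w]\,\psi_\eta(Q)^{r-1}M_u\Phi(x).
\]
In each of the $2^n$ lattices, two applications of \eqref{E:doob} give
\[
\norm{M_u\Phi}_{L^{r'}(u)}\lesssim\norm{\Phi}_{L^{r'}(u)}
=\norm{M_\sigma(h/\sigma)}_{L^r(\sigma)}^{r-1}\lesssim1 .
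\]
Hence $\norm{M^{\eta,0}h}_{L^r(u)}\lesssim[w]^{1/(r-1)}=[w]^{p'/q}$. Raising this to the power $\beta$ finishes the proof.
\end{proof}

\end{document}
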